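\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[height=8.2in,width=6in,letterpaper]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vw}{\bm{w}}
\newcommand{\ve}{\bm{e}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{On sums of squares for normalized Schur and Jack functions}
\author{Claude}
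\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\vskip0.4cm

\begin{abstract}
We prove that the majorization inequality for \emph{normalized Schur functions}, and its extension to Jack polynomials with any parameter, always has a sum-of-squares certificate. The difference of the two sides is a sum of squares of polynomials in the square roots of the variables. It is also a sum of squares in the entries of a matrix whose singular values are these square roots. Chen, Khare and Sahi conjectured a more restrictive certificate, namely membership in the Muirhead semiring. We disprove their conjecture in every number of variables $n\ge4$.
\end{abstract}

We strengthen the majorization inequality of \citet{sra}, and its extension to Jack polynomials by \citet{ms}, by writing the difference of the two sides as a sum of squares.

Let $\vx=(x_1,\ldots,x_n)$. Partitions have at most $n$ parts and are padded with zeros. We write $\lambda\prec\mu$ if $\lambda$ is \emph{majorized} by $\mu$, that is,
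\begin{equation}
\label{eq:maj}
\lambda_1+\cdots+\lambda_k\le\mu_1+\cdots+\mu_k\qquad\text{for } 1\le k\le n,
\end{equation}
with equality for $k=n$. Let $m_\lambda$ be the monomial symmetric polynomial. For $0<\tau<\infty$, the \emph{Jack polynomial} $P_\lambda=\sum_{\nu\prec\lambda}c_{\lambda,\nu}m_\nu$, with $c_{\lambda,\lambda}=1$, is the unique eigenfunction of this form of the operator
\begin{equation}
\label{eq:LB}
\sum_i(x_i\partial_i)^2+\tau\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).
\end{equation}
Its coefficients are nonnegative; see \citep[VI.10]{mac}, where the parameter is $\alpha=1/\tau$. Put
\begin{equation}
\Omega_\lambda(\vx):=\frac{P_\lambda(\vx)}{P_\lambda(1^n)},\qquad M_\lambda(\vx):=\frac{m_\lambda(\vx)}{m_\lambda(1^n)}.
\end{equation}
For $\tau=1$, $\Omega_\lambda$ is the normalized Schur function $S_\lambda=s_\lambda/s_\lambda(1^n)$. For $\tau=0$ and $\tau=\infty$ we define $\Omega_\lambda$ as a limit. This gives, respectively, $M_\lambda$ and the normalized elementary function $e_{\lambda'}/e_{\lambda'}(1^n)$.

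It is known that
\begin{equation}
\label{eq:known}
\Omega_\lambda(\vx)\le\Omega_\mu(\vx)\ \text{ for all }\vx\ge0\qquad\Longleftrightarrow\qquad\lambda\prec\mu.
\end{equation}
For Schur functions this was conjectured by \citet{cgs} and proved in \citep{sra}; see also \citep{ahm}. \citet{mn} obtained the cases $\tau=\frac12$ and $\tau=2$, and \citet{ms} obtained all $\tau$.

One can ask whether \eqref{eq:known} is witnessed by a polynomial identity. Following \citep{cgs}, call $M_\beta-M_\alpha$ with $\alpha\prec\beta$ a \emph{Muirhead difference}. The \emph{Muirhead semiring} consists of the nonnegative combinations of products of Muirhead differences and polynomials $M_\gamma$.

\begin{conj}[\citet{cks}]
\label{conj:cks}
If $\lambda\prec\mu$, then $\Omega_\mu-\Omega_\lambda$ lies in the Muirhead semiring for every $\tau$.
\end{conj}

\noindent The conjecture holds for $\tau=0$ by definition, for $\tau=\infty$ by \citep{cgs}, and for $n=2$ by \citep{cks}. We have stated it with real coefficients. This form is implied by the one in which the coefficients are quotients of polynomials in $\tau$ with nonnegative coefficients.

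Write $\vz^2=(z_1^2,\ldots,z_n^2)$. At $\vx=\vz^2$, a Muirhead difference is a sum of squares of binomials. This goes back to \citet{hurwitz}; see \citep{fh}. So every element of the Muirhead semiring becomes a sum of squares in $\vz$. Certificates of the latter kind are known for power sums \citep{abdr}, and have been computed in examples for complete homogeneous functions \citep{hs}. They are not a consequence of nonnegativity. For instance, the symmetric cubic $\sum_{\rm cyc}x_1(x_1-x_2)(x_1-x_3)$ is nonnegative for $\vx\ge0$, but at $\vx=\vz^2$ it is Robinson's form, which is not a sum of squares \citep{reznick}. Our main result is that \eqref{eq:known} always has such a certificate.

For a symmetric polynomial $f$ and a Hermitian matrix $Y$, let $f(Y)$ denote the value of $f$ at the eigenvalues of $Y$.

\begin{theorem}
\label{thm:main}
Let $n\ge1$ and $0\le\tau\le\infty$. For partitions $\lambda$ and $\mu$ the following are equivalent.
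\begin{enumerate}
\item[(i)] $\lambda\prec\mu$.
\item[(ii)] $\Omega_\mu(\vz^2)-\Omega_\lambda(\vz^2)$ is a sum of squares in $\R[\vz]$.
\item[(iii)] $\Omega_\mu(A^*A)-\Omega_\lambda(A^*A)$ is a sum of squares of real polynomials in the real and imaginary parts of the entries of $A\in\C^{n\times n}$.
\end{enumerate}
\end{theorem}

One identity over $\Q(\tau)$ serves for all $0<\tau<\infty$ (Corollary~\ref{cor:uniform}). The weak majorization and midpoint log-convexity inequalities of \citep{kt,ms} also have sum-of-squares certificates (Corollaries~\ref{cor:weak} and~\ref{cor:hankel}). On the other hand, the sums of squares in Theorem~\ref{thm:main} cannot be replaced by either of the classical certificates.

\begin{theorem}
\label{thm:sharp}
\begin{enumerate}
\item[(a)] If $n\ge4$ and $0<\tau\le1/(2n+13)$, then $\Omega_{(4,2)}-\Omega_{(3,3)}$ is not in the Muirhead semiring.
\item[(b)] If $n=3$ and $0<\tau<\frac12$, then $\Omega_{(4,2)}(\vz^2)-\Omega_{(4,1,1)}(\vz^2)$ is not a sum of squares of binomials.
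\end{enumerate}
\end{theorem}

The proofs in \citep{sra,mn,ms} fix $\vx$ and use convexity and symmetry in the shifted partition. We use neither these properties nor \eqref{eq:known}. Like \citep{ms}, we induct on $n$ with an interlacing integral. The new points are that this integral preserves sums of squares, and that removing rows from both ends of the partitions leaves only two elementary cases. We do not decide Conjecture~\ref{conj:cks} for $n=3$ or for $\tau=1$. Nor do we obtain the analogues of \eqref{eq:known} for Hall--Littlewood or Macdonald polynomials normalized at $1^n$.

\section{Sums of squares for Jack polynomials}
\label{sec:sos}

We pass from $n-1$ to $n$ variables by compressing $X=\Diag(\vx)$ to a random hyperplane. Let $0<\tau<\infty$ and $n\ge2$. Let $\vw$ be a random point of the simplex $\{\vw\ge0,\ \sum_iw_i=1\}$ with density proportional to $\prod_iw_i^{\tau-1}$. Put $v_i=\pm\sqrt{w_i}$ with independent uniform signs, and let the columns of $V\in\R^{n\times(n-1)}$ be an orthonormal basis of $\vv^\perp$. Cramer's rule in the basis $[V\ \vv]$ gives
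\begin{equation}
\label{eq:char}
\det(u-V^TXV)=\det(u-X)\,\vv^T(u-X)^{-1}\vv=\sum_iw_i\prod_{k\ne i}(u-x_k).
\end{equation}
Hence, for a symmetric polynomial $f$ in $n-1$ variables, $f(V^TXV)$ is a polynomial in $(\vw,\vx)$, and
\begin{equation}
(Tf)(\vx):=\E\,f(V^TXV)
\end{equation}
is a symmetric polynomial in $n$ variables. The next statement is the integral formula of \citet{oo}, written with the change of variables of Dixon and \citet{anderson}.

\begin{prop}
\label{prop:oo}
For a partition $\lambda$, put $\bar\lambda=(\lambda_1-\lambda_n,\ldots,\lambda_{n-1}-\lambda_n)$. Then
\begin{equation}
\label{eq:rec}
\Omega_\lambda=(\det X)^{\lambda_n}\,T\Omega_{\bar\lambda}.
\end{equation}
\end{prop}
\begin{proof}
Since $P_{\lambda+1^n}=\det X\cdot P_\lambda$, we may assume $\lambda_n=0$. Let $x_1>\cdots>x_n$, and write $\Delta(\vx)=\prod_{i<j}(x_i-x_j)$. By \eqref{eq:char}, the eigenvalues $\vy$ of $V^TXV$ interlace $\vx$, and
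\[
w_i=\frac{\prod_j(x_i-y_j)}{\prod_{k\ne i}(x_i-x_k)}.
\]
This formula maps the box $\{x_{j+1}<y_j<x_j\}$ bijectively onto the open simplex. By Cauchy's determinant, its Jacobian has absolute value $\Delta(\vy)/\Delta(\vx)$. So $\vy$ has density
\[
\frac{\Gamma(n\tau)}{\Gamma(\tau)^n}\,\Delta(\vx)^{1-2\tau}\Delta(\vy)\prod_{i,j}|x_i-y_j|^{\tau-1}.
\]
The proposition in \citep[\S6]{oo} states that the integral of $P_{\bar\lambda}(\vy)$ against this density is $P_\lambda(\vx)$ times a constant independent of $\vx$. Thus $T\Omega_{\bar\lambda}$ is a multiple of $\Omega_\lambda$. Both polynomials equal $1$ at $1^n$.
\end{proof}

Call a square polynomial matrix a \emph{sum of squares} if it equals $G^TG$ for some real, possibly rectangular, polynomial matrix $G$. For $1\times1$ matrices this is the usual notion. Sums of squares of a fixed size and bounded degree form a closed convex cone. Indeed, they are the image of a cone of positive semidefinite Gram matrices under a linear map that annihilates no nonzero element of that cone.

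Let $\Sigma_n$ be the set of square matrices $F$ whose entries are symmetric polynomials in $n$ variables and for which $F(\vz^2)$ is a sum of squares. Only the $1\times1$ case is needed for Theorem~\ref{thm:main}. Suppose that $F(\vz^2)=G^TG$. Write $G=\sum_I\vz^IG_I(\vz^2)$, where $I$ runs over the subsets of $\{1,\ldots,n\}$ and $\vz^I=\prod_{i\in I}z_i$. Averaging over the signs of the $z_i$ gives
\begin{equation}
\label{eq:pre}
F(\vx)=\sum_I\vx^I\,G_I(\vx)^TG_I(\vx).
\end{equation}
Conversely, any $F$ of this form is a sum of squares at $\vx=\vz^2$. Our induction rests on the following theorem.

\begin{theorem}
\label{thm:key}
The operator $T$, applied entrywise, maps $\Sigma_{n-1}$ into $\Sigma_n$.
\end{theorem}

The difficulty is that the entries of $G_I$ in \eqref{eq:pre} need not be symmetric. At the eigenvalues of $V^TXV$ they are then only algebraic functions of $\vx$. The next lemma removes this difficulty. Related uses of representations to pass from eigenvalues to matrix entries appear in the work of \citet{lax} on the discriminant and of \citet{kummer} on Newton's inequalities.

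\begin{lemma}
\label{lem:lift}
If $F\in\Sigma_m$, then $F(A^*A)$ is a sum of squares in the real and imaginary parts of the entries of $A\in\C^{p\times m}$.
\end{lemma}
\begin{proof}
Let $Y=A^*A$ have eigenvalues $y_1,\ldots,y_m$. On $(\C^m)^{\otimes m}$, let $Y_i$ act as $Y$ on the $i$th factor and as the identity on the others. The operators $\bm Y=(Y_1,\ldots,Y_m)$ are Hermitian and commute. Consider the unit vector
\[
\varepsilon=\frac1{\sqrt{m!}}\sum_{\sigma}\sgn(\sigma)\,\ve_{\sigma(1)}\otimes\cdots\otimes\ve_{\sigma(m)},
\]
where $\sigma$ runs over all permutations. Replacing the standard basis $(\ve_i)$ by an orthonormal eigenbasis of $Y$ only multiplies $\varepsilon$ by a scalar of modulus one. Therefore every polynomial $h$ satisfies
\[
\langle\varepsilon,h(\bm Y)\varepsilon\rangle=\frac1{m!}\sum_\sigma h(y_{\sigma(1)},\ldots,y_{\sigma(m)}).
\]
If $h$ is symmetric, the right side is $h(Y)$.

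Let $A_I$ act as $A$ on the factors indexed by $I$ and as the identity on the others, so that $A_I^*A_I=\prod_{i\in I}Y_i$. Denote the entries of $G_I$ in \eqref{eq:pre} by $g^I_{ra}$. Taking $h=F_{ab}$ gives
\begin{equation}
\label{eq:lift}
F_{ab}(A^*A)=\sum_{I,r}\bigl\langle A_I\,g^I_{ra}(\bm Y)\varepsilon,\ A_I\,g^I_{rb}(\bm Y)\varepsilon\bigr\rangle.
\end{equation}
The coordinates of these vectors are polynomials in the entries of $A$ and $\bar A$. The left side is real, so splitting the coordinates into real and imaginary parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $F\in\Sigma_{n-1}$ and $X=\Diag(\vz^2)$. For fixed $V$, the matrix $A=\Diag(\vz)V$ is linear in $\vz$, and $A^*A=V^TXV$. By Lemma~\ref{lem:lift}, $F(V^TXV)$ is a sum of squares in $\vz$. By \eqref{eq:char}, its degree and coefficients are bounded independently of $\vw$. Its expectation $(TF)(\vz^2)$ therefore lies in the same closed convex cone.
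\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lift} gives (ii)$\Rightarrow$(iii), and $A=\Diag(\vz)$ gives (iii)$\Rightarrow$(ii).

For (ii)$\Rightarrow$(i) we use the degree argument of \citep{cgs}. Set $k$ of the variables equal to $u>0$ and the others equal to $1$. Then $\Omega_\nu$ becomes a polynomial in $u$ of degree $\nu_1+\cdots+\nu_k$ with positive leading coefficient. Letting $u\to\infty$ in $\Omega_\lambda\le\Omega_\mu$ yields \eqref{eq:maj}. Letting $u\to0$ yields equality for $k=n$.

It remains to show that $\lambda\prec\mu$ implies $\Omega_\mu-\Omega_\lambda\in\Sigma_n$. Since the cone is closed, we may assume $0<\tau<\infty$. We induct on $n$, the case $n=1$ being trivial. We first treat two cases for arbitrary $\lambda\prec\mu$.

\smallskip\noindent\emph{Case 1: $\lambda_n=\mu_n$.} Then $\bar\lambda\prec\bar\mu$, and \eqref{eq:rec} gives
\[
\Omega_\mu-\Omega_\lambda=(\det X)^{\lambda_n}\,T(\Omega_{\bar\mu}-\Omega_{\bar\lambda}).
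\]
This lies in $\Sigma_n$ by the induction hypothesis and Theorem~\ref{thm:key}.

\smallskip\noindent\emph{Case 2: $\lambda_1=\mu_1=N$.} For $\nu_1\le N$ put $\nu^*=(N-\nu_n,\ldots,N-\nu_1)$. This involution preserves $\prec$. The operator \eqref{eq:LB} is invariant under $\vx\mapsto\vx^{-1}$, and on forms of a given degree, conjugation by $\det X$ changes it by a constant. This gives the standard identity
\[
\Omega_\nu(\vx)=(\det X)^N\,\Omega_{\nu^*}(\vx^{-1}).
\]
By Case~1, $(\Omega_{\mu^*}-\Omega_{\lambda^*})(\vz^2)=\sum_rg_r(\vz)^2$. The left side has degree at most $2N$ in each $z_i$. Leading coefficients of squares cannot cancel, so each $g_r$ has degree at most $N$ in each $z_i$. Hence the functions $(z_1\cdots z_n)^Ng_r(\vz^{-1})$ are polynomials, and their squares sum to $(\Omega_\mu-\Omega_\lambda)(\vz^2)$.

\smallskip
By telescoping, it is enough to treat pairs in which $\mu$ covers $\lambda$. By \citep{bry}, such a pair has $\mu=\lambda+\ve_i-\ve_j$ with $i<j$, and either $j=i+1$ or $\lambda_i=\lambda_j$. Cases~1 and~2 apply unless $i=1$ and $j=n$. This leaves two possibilities.

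\smallskip\noindent\emph{Case 3: $\lambda_1=\lambda_n$.} After removing a power of $\det X$, we have $\lambda=(1^n)$ and $\mu=(2,1^{n-2},0)$. The only partition strictly below $\mu$ is $\lambda$. So $\Omega_\lambda=M_\lambda$ and $\Omega_\mu=\theta M_\mu+(1-\theta)M_\lambda$ for some $\theta>0$. Thus
\begin{equation}
\label{eq:base1}
\Omega_\mu-\Omega_\lambda=\frac{\theta}{n(n-1)}\sum_{i<j}(x_i-x_j)^2\prod_{k\ne i,j}x_k\ \in\ \Sigma_n.
\end{equation}

\smallskip\noindent\emph{Case 4: $n=2$.} After removing a power of $\det X$, we have $\mu=(d,0)$ and $\lambda=(d-1,1)$ with $d\ge2$. Let $x_1>x_2$. The compression of $X$ is the number $y=w_2x_1+w_1x_2$. Its density on $(x_2,x_1)$ is proportional to $q(y)^{\tau-1}$, where
\[
q(y)=(x_1-y)(y-x_2)=w_1w_2(x_1-x_2)^2.
\]
We have $y^2-x_1x_2=q-yq'$, and integration by parts gives $-\tau\,\E[y^{d-1}q']=(d-1)\,\E[y^{d-2}q]$. By \eqref{eq:rec},
\begin{equation}
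\label{eq:base2}
\Omega_\mu-\Omega_\lambda=\E\bigl[y^{d-2}(y^2-x_1x_2)\bigr]=\frac{\tau+d-1}{\tau}\,(x_1-x_2)^2\,\E\bigl[w_1w_2\,y^{d-2}\bigr].
\end{equation}
The last expectation is a polynomial in $\vx$ with nonnegative coefficients, so $\Omega_\mu-\Omega_\lambda\in\Sigma_2$.
\end{proof}

The same induction can be carried out with $\tau$ as an indeterminate.

\begin{corr}
\label{cor:uniform}
If $\lambda\prec\mu$, there is a finite identity
\[
\Omega_\mu(\vz^2)-\Omega_\lambda(\vz^2)=\sum_rc_r(\tau)\,g_r(\vz)^2,
\]
where each $c_r\in\Q[\tau]$ is positive on $(0,\infty)$ and each $g_r\in\Q(\tau)[\vz]$ has no pole there. In particular, $S_\mu(\vz^2)-S_\lambda(\vz^2)$ is a sum of squares in $\Q[\vz]$.
\end{corr}
\begin{proof}
Consider the symmetric $f$ with $f(\vz^2)=\sum_rd_rg_r^2$, where $g_r\in\Q(\tau)[\vz]$ and $d_r\in\Q(\tau)$ is nonnegative wherever it is defined on $(0,\infty)$. The moments of $\vv$ lie in $\Q(\tau)$: in rising factorials, $\E\,\vv^{2\gamma}=\prod_i(\tau)_{\gamma_i}/(n\tau)_{|\gamma|}$, and all other moments vanish. So this class contains \eqref{eq:base1} and \eqref{eq:base2}. It is preserved by multiplication by $\det X$ and by the inversion in Case~2.

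To see that $T$ preserves it, write $f=\sum_rd_r\vx^{I_r}h_r(\vx)^2$ as in \eqref{eq:pre}. Put $Z=\Diag(\vz)$ and $W=(\mathrm{Id}-\vv\vv^T)Z^2$, so that $V(V^TZ^2V)=WV$. In \eqref{eq:lift} with $A=ZV$, apply the isometry $V$ to the factors outside $I$. The result is
\[
f(V^TZ^2V)=\sum_rd_r\,\bigl\|Z_{I_r}\,h_r(W_1,\ldots,W_{n-1})\,V^{\otimes(n-1)}\varepsilon\bigr\|^2.
\]
The coordinates of $\sqrt{(n-1)!}\,V^{\otimes(n-1)}\varepsilon$ are zero or signed maximal minors of $V$. Since $[V\ \vv]$ is orthogonal, these are fixed linear forms $\pm v_i$, up to a common sign. So the right side is a weighted sum of squares of polynomials $\sum_\gamma\vv^\gamma b_\gamma(\vz)$ with $b_\gamma\in\Q(\tau)[\vz]$. The expectation of each square is a quadratic form in the $b_\gamma$. Its matrix $[\E\,\vv^{\gamma+\gamma'}]$ is positive semidefinite for all $\tau>0$. Diagonalizing this form over $\Q(\tau)$ shows that $Tf$ is in the class.

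Thus $\Omega_\mu-\Omega_\lambda$ is in the class. Write each nonzero $d_r$ as a square times a squarefree polynomial $c_r$, and absorb the square into $g_r$. Being squarefree and nonnegative on $(0,\infty)$, $c_r$ is positive there. The bound $c_rg_r^2\le(\Omega_\mu-\Omega_\lambda)(\vz^2)$ then excludes poles of $g_r$. For the last assertion, set $\tau=1$ and write each $c_r(1)$ as a sum of four rational squares.
\end{proof}

The inequality underlying the next corollary is due to \citet{kt} for $\tau=1$, and to \citet{ms} in general.

\begin{corr}
\label{cor:weak}
Let $0\le\tau\le\infty$. Then $\Omega_\mu(1^n+\vz^2)-\Omega_\lambda(1^n+\vz^2)$ is a sum of squares if and only if the inequalities \eqref{eq:maj} hold, with no equality required.
\end{corr}
\begin{proof}
Necessity follows by letting $u\to\infty$ as above. For sufficiency we use two results of \citet[Lemma~6.6 and Theorem~6.1]{cs}. First, there is a partition $\nu$ with $\lambda\prec\nu$ and $\nu_i\le\mu_i$ for all $i$. Second, for such $\nu$, the polynomial $(\Omega_\mu-\Omega_\nu)(1^n+\vx)$ is a nonnegative combination of Jack polynomials, so it has nonnegative coefficients. By Theorem~\ref{thm:main}, $\Omega_\nu-\Omega_\lambda$ has the form \eqref{eq:pre}, which is a sum of squares at $\vx=1^n+\vz^2$. Add the two differences.
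\end{proof}

The log-convexity of $\lambda\mapsto\Omega_\lambda(\vx)$, proved in \citep{ms}, has the following algebraic counterpart.

\begin{corr}
\label{cor:hankel}
Let $0\le\tau\le\infty$, and let $\lambda^1,\ldots,\lambda^k$ be partitions that agree coordinatewise modulo $2$. Then the matrix $[\Omega_{(\lambda^a+\lambda^b)/2}]_{a,b=1}^k$ and its determinant lie in $\Sigma_n$. In particular,
\[
\Omega_\lambda(\vz^2)\,\Omega_\mu(\vz^2)-\Omega_{(\lambda+\mu)/2}(\vz^2)^2
\]
is a sum of squares whenever $(\lambda+\mu)/2$ is a partition.
\end{corr}
\begin{proof}
Again we may assume $0<\tau<\infty$ and induct on $n$. For $n=1$ the entries at $x=z^2$ are $z^{\lambda^a}z^{\lambda^b}$. For $n\ge2$, the partitions $\bar\lambda^a$ agree modulo $2$, so their matrix $F$ lies in $\Sigma_{n-1}$. By \eqref{eq:rec}, our matrix at $\vz^2$ equals $D\cdot(TF)(\vz^2)\cdot D$, where $D$ is diagonal with entries $(z_1\cdots z_n)^{\lambda^a_n}$. By Theorem~\ref{thm:key} it has the form $G^TG$. By the Cauchy--Binet formula, its determinant is the sum of the squares of the $k\times k$ minors of $G$.
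\end{proof}

\section{Counterexamples for Muirhead and binomial certificates}
\label{sec:counter}

For each part of Theorem~\ref{thm:sharp} we exhibit a separating linear functional. We abbreviate $(4,2)$ to $42$, and so on. Comparing coefficients in the eigenvalue equation for \eqref{eq:LB} gives
\[
(\rho_\lambda-\rho_\nu)\,c_{\lambda,\nu}=2\tau\sum_{i<j}\sum_{r=1}^{\nu_j}(\nu_i-\nu_j+2r)\,c_{\lambda,\nu+r\ve_i-r\ve_j},\qquad\rho_\nu=\sum_i\nu_i(\nu_i-2\tau i),
\]
where the indices on the right are sorted. This yields
\begin{equation}
\label{eq:coef}
\begin{gathered}
c_{42,33}=c_{42,411}=\frac{2\tau}{1+\tau},\qquad
c_{42,321}=\frac{4\tau(1+4\tau)}{(1+\tau)(3+2\tau)},\qquad
c_{33,321}=c_{411,321}=\frac{3\tau}{2+\tau},\\
c_{42,222}=\frac{3\tau(3+7\tau+10\tau^2)}{(1+\tau)^2(3+2\tau)},\qquad
c_{411,222}=\frac{6\tau^2}{(1+\tau)(2+\tau)}.
\end{gathered}
\end{equation}
We also need the evaluation formula \citep[VI.(10.20)]{mac}
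\begin{equation}
\label{eq:eval}
P_\lambda(1^n)=\prod_{(i,j)\in\lambda}\frac{(n-i+1)\tau+j-1}{\lambda_i-j+(\lambda'_j-i+1)\tau}.
\end{equation}

Define a linear functional $L$ on symmetric forms of degree $6$ by
\[
L(M_\nu)=\begin{cases}7&\text{if }\nu_1+\nu_2=6,\\2&\text{if }\nu_1+\nu_2=5,\\0&\text{if }\nu_1+\nu_2\le4.\end{cases}
\]
The \emph{width} of a symmetric polynomial is its degree in $x_1$.

\begin{prop}
\label{prop:L}
Let $n\ge4$. If $f$ is a form of degree $6$ and width at most $4$ in the Muirhead semiring, then $L(f)\ge0$.
\end{prop}
\begin{proof}
Write $f$ as a positive combination of nonzero products of generators. Since the generators are homogeneous, we may take all products to have degree $6$. Each product has a positive leading coefficient in lexicographic order, so the largest leading monomial does not cancel. Hence every product has width at most $4$, and it suffices to treat a single product of nonconstant generators.

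Widths add under multiplication. The generators of width $1$ are the $M_{1^k}$, and a nonzero Muirhead difference has width at least $2$. So there are three cases.

\smallskip\noindent\emph{No factor is a difference.} Then $f$ has nonnegative coefficients, and $L(f)\ge0$.

\smallskip\noindent\emph{One factor is a difference and all others have width $1$.} Since $L(M_\nu)$ increases with $\nu$ in the order $\prec$, the functional $L$ is nonnegative on the cone spanned by the Muirhead differences. We show that multiplication by $m_{1^k}$ preserves this cone.

Call a monomial \emph{balanced} if $x_1$ and $x_2$ have the same exponent in it. The cone is spanned by the differences $M_\beta-M_\alpha$ with $\beta=\alpha+\ve_i-\ve_j$ and $i<j$. These are exactly the polynomials
\[
\tfrac12\Sym\bigl[(x_1-x_2)(x_1^d-x_2^d)\,b\bigr],\qquad d\ge1,\quad b\text{ balanced},
\]
where $\Sym$ averages over permutations of the variables. Now $m_{1^k}=B_0+(x_1+x_2)B_1$, where $B_0$ and $B_1$ are sums of balanced monomials. The claim follows from
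\[
(x_1+x_2)(x_1^d-x_2^d)=(x_1^{d+1}-x_2^{d+1})+x_1x_2(x_1^{d-1}-x_2^{d-1}).
\]

\smallskip\noindent\emph{There are exactly two factors, both of width $2$.} Their degrees are $2$ and $4$, or $3$ and $3$. The product $M_\alpha M_\beta$ is the average of $M_{\sigma\alpha+\beta}$, with sorted index, over all permutations $\sigma$. Counting the placements of $\alpha$ gives the following values of $n(n-1)L(M_\alpha M_\beta)$:
\[
\begin{array}{c|ccc}
\alpha\backslash\beta&22&211&1111\\\hline
2&14n-14&6n-6&0\\
11&8n-2&8&0\\\hline
\text{difference}&6n-12&6n-14&0
\end{array}
\qquad\quad
\begin{array}{c|cc}
\alpha\backslash\beta&21&111\\\hline
21&6n+2&12\\
111&12&0\\\hline
\text{difference}&6n-10&12
\end{array}
\]
For example, among the $n(n-1)$ placements of $21$ against $21$, one gives $42$, one gives $33$, $n-2$ give $411$, and $2(n-2)$ give $321$. The others contribute zero.

For $n\ge4$, every row, including the two difference rows, is nonnegative and nonincreasing. The columns are listed in decreasing order for $\prec$, so $L$ is nonnegative on every product in this case.
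\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Put $s=(n-2)\tau$. From \eqref{eq:coef} and \eqref{eq:eval},
\begin{align*}
L(P_{42})&=n(n-1)\,\frac{7(1+2\tau)(3+2\tau)+2s(7+18\tau)}{(1+\tau)(3+2\tau)},\\
L(P_{33})&=n(n-1)\,\frac{7(2+\tau)+12s}{2(2+\tau)},\\
\frac{P_{42}(1^n)}{P_{33}(1^n)}&=\frac{2(1+2\tau)(2+\tau)(3+2\tau+s)}{(1+\tau)(3+2\tau)(2+\tau+s)}.
\end{align*}
Combining these, we obtain
\[
P_{42}(1^n)\,L(\Omega_{42}-\Omega_{33})=\frac{n(n-1)\,s\,\bigl[(12n-22)\tau^2+(2n+7)\tau-1\bigr]}{(1+\tau)(3+2\tau)(2+\tau+s)}.
\]
If $0<\tau\le1/(2n+13)$, then $(12n-22)\tau<6$, so the bracket is less than $(2n+13)\tau-1\le0$. The form $\Omega_{42}-\Omega_{33}$ has width $4$, so by Proposition~\ref{prop:L} it is not in the Muirhead semiring.

(b) Define a linear functional $K$ on $\R[z_1,z_2,z_3]$ by $K(\vz^\gamma)=\frac12\max_i\gamma_i-3$. Suppose that $(\Omega_{42}-\Omega_{411})(\vz^2)$ is a sum of squares of binomials. It vanishes at $(1,1,1)$, so each binomial has the form $c(\vz^\alpha-\vz^\beta)$. Since the maximum is convex, $K\bigl((\vz^\alpha-\vz^\beta)^2\bigr)\ge0$. So $K$ is nonnegative on the sum.

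On the other hand, $K(M_\nu(\vz^2))=\nu_1-3$, and \eqref{eq:coef} and \eqref{eq:eval} give
\[
K\bigl(\Omega_{42}(\vz^2)\bigr)=\frac{6+19\tau+17\tau^2-2\tau^3}{3(1+2\tau)(1+3\tau)(2+3\tau)},\qquad
K\bigl(\Omega_{411}(\vz^2)\bigr)=\frac{2+3\tau-\tau^2}{(1+3\tau)(2+3\tau)}.
\]
The difference of these two numbers is
\[
\frac{2\tau(1+\tau)(2\tau-1)}{3(1+2\tau)(1+3\tau)(2+3\tau)},
\]
which is negative for $0<\tau<\frac12$. This is a contradiction.
\end{proof}

\begin{corr}
Conjecture~\ref{conj:cks} fails for every $n\ge4$.
\end{corr}

\end{document}
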